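\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{ques*}{Question}
\newtheorem*{conv*}{Convention}
\newtheorem{rem}{Remark}
\newtheorem{defin}{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Continued fractions and zero temperature limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Gibbs states of a one-dimensional XY model with a real analytic nearest neighbor interaction need not converge at zero temperature. We give an explicit one-parameter family of trigonometric polynomials for which convergence fails for almost every value of the parameter. For every irrational value we determine the set of limit points exactly, in terms of its continued fraction.
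\end{abstract}
\maketitle

Let $\T=\R/\Z$ and let $h:\T^2\to\R$ be continuous. The \textbf{XY chain} with nearest neighbor \textbf{interaction} $h$ has configuration space $\T^\Z$ and formal Hamiltonian $\sum_i h(x_i,x_{i+1})$. At each inverse temperature $\beta>0$ it has exactly one \textbf{Gibbs state} $\mu_\beta$, a stationary Markov chain which we describe in \S\ref{sec:gibbs}. A shift-invariant probability measure which minimizes the integral of $h(x_0,x_1)$ is a \textbf{ground state}. Every weak$^*$ limit point of $\mu_\beta$ as $\beta\to\infty$ is a ground state. If there is more than one limit point, the interaction is called \textbf{chaotic}.

When the circle is replaced by a finite set, this cannot happen.

\begin{thm*}[\cite{Bremont}, see also \cite{Leplaideur,CGU}]
For a translation-invariant interaction of finite range on $\Z$ with finitely many spin values, the Gibbs states converge as $\beta\to\infty$.
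\end{thm*}

With finitely many spin values, convergence can fail for interactions of infinite range, and for interactions of finite range on $\Z^d$ with $d\geq2$ \cite{CH,CS,BBDT}. For the XY chain, chaotic interactions were discovered by van Enter and Ruszel. Their example is discontinuous; see also \cite{BCLMS}. Coronel and Rivera-Letelier found smooth ones.

\begin{thm*}[\cite{vER,CR}]
There is a chaotic interaction of the form $h(x,y)=U(y-x)$. The function $U$ can be taken to be of class $C^\infty$, and can be chosen so that the Gibbs states diverge along a prescribed sequence $\beta_j\to\infty$.
\end{thm*}

These examples are assembled from infinitely many modifications of $U$ at smaller and smaller scales. They cannot be made real analytic. Indeed, the increments $x_{i+1}-x_i$ are independent with density proportional to $e^{-\beta U}$, and for analytic $U$ their law converges by Laplace's method. An analytic nearest neighbor interaction, and especially a trigonometric polynomial, is the natural counterpart for continuous spins of the finite amount of data in Br\'emont's theorem. Can such an interaction be chaotic? To our knowledge this has remained open. We show that it can.

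For $\alpha\in(0,1)$ define
\begin{equation}\label{eqn:h}
h_\alpha(x,y)=\sin^2(\pi\alpha)\,T(1-T)^4+\tfrac12T^2\left(\sin^2\pi x+\sin^2\pi y\right),
\qquad T=\frac{\sin^2\pi(y-x-\alpha)}{\sin^2\pi\alpha}.
\end{equation}
This is a nonnegative trigonometric polynomial of degree five in each variable. We write $\mu_{\alpha,\beta}$ for its Gibbs states. It has two evident ground states. The first is the point mass $\nu_0$ on the configuration with every $x_i=0$. The second is the \textbf{helix} $\nu_\alpha$, the law of $(x+i\alpha)_{i\in\Z}$ with $x$ uniform in $\T$. Let $\|\cdot\|$ be the distance to the nearest integer, and put
\begin{equation}\label{eqn:ell}
\ell(\alpha)=\liminf_{n\to\infty}\, n\log n\,\|n\alpha\|\in[0,\infty].
\end{equation}

\begin{main}\label{thm:main}
Let $\alpha\in(0,1)$ be irrational. The set of limit points of $\mu_{\alpha,\beta}$ as $\beta\to\infty$ is
$$\left\{m\nu_0+(1-m)\nu_\alpha\ :\ 0\leq m\leq\frac{2}{2+\ell(\alpha)}\right\}.$$
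In particular, $h_\alpha$ is chaotic if and only if $\ell(\alpha)<\infty$.
\end{main}

Since $\sum 1/(n\log n)$ diverges, Khinchin's theorem \cite{Khinchin} gives $\ell(\alpha)=0$ almost everywhere.

\begin{cor}
For Lebesgue almost every $\alpha$, the magnetization $\int\cos(2\pi x_0)\,d\mu_{\alpha,\beta}$ has lower limit $0$ and upper limit $1$ as $\beta\to\infty$.
\end{cor}

If $\alpha=[a_1,a_2,\dots]$ has convergents $p_k/q_k$, then $\ell(\alpha)=\liminf_k(\log q_k)/a_{k+1}$. So every value of $\ell$ occurs, and examples can be written down. The partial quotients $a_k=k^2$ give a chaotic interaction, while the Gibbs states converge to the helix whenever $\alpha$ is a quadratic irrational.

The same family also shows the sensitive dependence which was found in the smooth category in \cite{CR}.

\begin{main}\label{thm:sensitive}
For every sequence $\beta_j\to\infty$ there is a dense $G_\delta$ set of $\alpha\in(0,1)$ for which every measure $m\nu_0+(1-m)\nu_\alpha$, $0\leq m\leq1$, is a limit point of the sequence $\mu_{\alpha,\beta_j}$.
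\end{main}

Where does the logarithm in (\ref{eqn:ell}) come from? The coefficients in (\ref{eqn:h}) are chosen so that the Gaussian fluctuations about $\nu_0$ and about $\nu_\alpha$ carry the same free energy. The tie is broken by configurations which rest at $0$, follow the helix for $n$ steps, and come back to rest. Such an excursion has weight of order
$$n^{-1/2}\exp\left(-\pi^2\beta\|n\alpha\|^2/n\right),$$
and a pause at $0$ lasts for about the reciprocal of the total weight of the excursions in use. Let $q=q_k$. While the exponential factor is of order one, excursions of length $q$ are separated by pauses much shorter than $q$, and we see the helix. As $\beta$ grows their weight falls to order $1/q$, and the pauses become visible. This happens unless the excursions of length $q_{k+1}$ have already taken over. Those yield a free energy gain of about $\frac12(\log q_{k+1})/q_{k+1}$ per site, which is to be compared with $1/q_k$.

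To make this precise, we compare the transfer operator in \S\ref{sec:renewal} with a rank one perturbation of a noisy rotation. The leading eigenvalue of the latter solves a renewal equation, of the kind which is standard for pinning models \cite{Fisher,Giacomin}. Proposition \ref{prop:renewal} extracts from this equation the fraction of sites at rest. In \S\ref{sec:late} we bound this fraction from above, and in \S\ref{sec:early} we find temperatures at which the bound is approached. The main theorems are proved in \S\ref{sec:proofs}.

\begin{rem}
The criterion has a geometric form. Let $\mathrm{sys}(t)$ be the systole of the flat torus with period lattice $\{(e^t(n\alpha-j),e^{-t}n):n,j\in\Z\}$. For $n\geq1$ and the best choice of $j$, the squared length of this vector has minimum $2n\|n\alpha\|$, attained at $t=\frac12\log(n/\|n\alpha\|)$. Hence $\liminf_{t\to\infty}t\,\mathrm{sys}(t)^2=2\ell(\alpha)$. So the zero temperature limit exists exactly when $\sqrt t\,\mathrm{sys}(t)\to\infty$. The exponent $\frac12$ is the one in Sullivan's logarithm law \cite{Sullivan}.
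\end{rem}

\begin{rem}
The proof of Main Theorem \ref{thm:main} applies to every continuous interaction with the properties in Lemma \ref{lem:local}. These properties are not generic, and ``almost every'' above refers only to the parameter $\alpha$.
\end{rem}

Our interactions are chiral: they favor one sense of rotation. This is used in the proof, which leaves the following question.

\begin{ques*}
Is there a chaotic real analytic interaction on $\T^2$ with $h(x,y)=h(y,x)$?
\end{ques*}

\section{Gibbs states and ground states}\label{sec:gibbs}

\begin{conv*}
The parameter $\alpha$ ranges over a compact interval $J\subset(0,1)$, and $h=h_\alpha$. We measure temperature by
$$\eps=(\pi\beta)^{-1/2},$$
which is always assumed small in terms of $J$. Positive constants $c,C$ and implied constants may depend on $J$ and on parameters which have been declared fixed, and may change from line to line.
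\end{conv*}

\begin{lem}\label{lem:local}
The function $h$ is nonnegative, and its zero set $Z$ is the disjoint union of the circle $\{y=x+\alpha\}$ and the point $(0,0)$. Moreover,
$$h(x,x+\alpha+v)=\pi^2v^2+O(|v|^3),\qquad h(x,y)=\frac{\pi^2}{2}(x^2+y^2)+O\left((x^2+y^2)^{3/2}\right),$$
and $h\geq c\,\mathrm{dist}(\cdot,Z)^2$.
\end{lem}

\begin{proof}
Both terms in (\ref{eqn:h}) are nonnegative. They vanish together exactly when $T=0$, or when $x=y=0$, in which case $T=1$. Near the circle $T=O(v^2)$, so $h=\sin^2\pi v+O(v^4)$. Near the origin $T=1+O(|x|+|y|)$, which gives the second expansion. The lower bound follows by compactness.
\end{proof}

The kernel $e^{-\beta h(x,y)}$ is continuous and strictly positive. By the Perron--Frobenius--Jentzsch theorem, the integral operator it defines on $C(\T)$ has a simple, isolated leading eigenvalue $\rho>0$, with continuous positive right and left eigenfunctions $\psi$ and $\psi^*$. Normalize them by $\int\psi\psi^*=1$. The Gibbs state $\mu=\mu_{\alpha,\beta}$ is the stationary process for which $(x_0,\dots,x_n)$ has density
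\begin{equation}\label{eqn:density}
\rho^{-n}\,\psi^*(x_0)\,\psi(x_n)\prod_{i=0}^{n-1}e^{-\beta h(x_i,x_{i+1})};
\end{equation}
see \cite{Georgii,BCLMS}. Because $\rho$ is simple and isolated, this density depends continuously on $(\alpha,\beta)$ in the uniform norm.

For a bounded measurable function $u$ on $\T^2$, let
$$Q(u)=\limsup_{n\to\infty}\frac1n\log\int_{\T^{n+1}}\prod_{i=0}^{n-1}e^{(u-\beta h)(x_i,x_{i+1})}\,dx_0\cdots dx_n.$$
Then $Q(0)=\log\rho$. By (\ref{eqn:density}), $Q(u)-Q(0)$ is the exponential growth rate of the $\mu$-expectation of $\exp\sum_{i<n}u(x_i,x_{i+1})$. So Jensen's inequality gives
\begin{equation}\label{eqn:jensen}
\int u(x_0,x_1)\,d\mu\leq Q(u)-Q(0).
\end{equation}

\begin{defin}
Fix a small closed square $B\subset\T^2$, centered at the origin, which misses the circle $\{y=x+\alpha\}$ for every $\alpha\in J$. Let $\chi$ be its indicator function. The \emph{resting fraction} is
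$$m(\alpha,\beta)=\int\chi(x_0,x_1)\,d\mu_{\alpha,\beta}.$$
\end{defin}

The resting fraction is continuous in $(\alpha,\beta)$. The next lemma shows that it is the only quantity we have to follow.

\begin{lem}\label{lem:ground}
Let $\alpha$ be irrational. If $\beta_j\to\infty$ and $m(\alpha,\beta_j)\to m$, then $\mu_{\alpha,\beta_j}\to m\nu_0+(1-m)\nu_\alpha$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:local}, $\int e^{-\beta h(x,y)}dy\geq c\eps$ for all $x$, so $Q(0)\geq\log(c\eps)$. Also $Q(\beta h/2)\leq0$. Hence (\ref{eqn:jensen}) gives $\int h\,d\mu=O(\beta^{-1}\log\beta)$. Any limit point $\nu$ is therefore shift-invariant, and has $(x_i,x_{i+1})\in Z$ for all $i$ almost surely.

Since $\alpha$ is irrational, such a configuration never returns to $0$ after making the step $(0,\alpha)$. This step occurs at most once, so by invariance it has probability zero. Thus the event $\{x_0=0\}$ is shift-invariant up to a null set, and on it the configuration is identically zero. On its complement $x_{i+1}=x_i+\alpha$ for all $i$, and the law of $x_0$ is invariant under an irrational rotation, hence uniform. So $\nu=m'\nu_0+(1-m')\nu_\alpha$ for some $m'$. As $\partial B$ misses $Z$, we have $m'=m$.
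\end{proof}

\subsection{Continued fractions}
We use the following standard facts about the denominators $q_k$ of the convergents of an irrational $\alpha$ \cite{Khinchin}. For $k\geq1$,
\begin{equation}\label{eqn:cf}
\frac1{2q_{k+1}}<\|q_k\alpha\|<\frac1{q_{k+1}},\qquad\text{and}\qquad\|n\alpha\|\geq\|q_k\alpha\|\quad\text{for }1\leq n<q_{k+1}.
\end{equation}

\section{Low temperature implies renewal}\label{sec:renewal}

For $\tau>0$ let
$$g_\tau(x)=\frac1\tau\sum_{j\in\Z}e^{-\pi(x+j)^2/\tau^2}.$$
This is a probability density on $\T$, and $g_\tau*g_{\tau'}=g_{\sqrt{\tau^2+\tau'^2}}$. Define the \textbf{return weights} and their generating function by
$$r_n=2\eps\,g_{\eps\sqrt{n+4}}(n\alpha)\quad(n\geq0),\qquad R(\kappa)=\sum_{n\geq1}r_ne^{-\kappa n}\quad(\kappa>0),$$
and put
$$F(\kappa)=\kappa-\log\left(r_0+R(\kappa)\right).$$
For fixed $\eps$ we have $r_n\to2\eps$ as $n\to\infty$. So $F$ is continuous and increases strictly from $-\infty$ to $\infty$. We denote its zero by $\kappa_0$.

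\begin{prop}\label{prop:renewal}
Suppose that $\kappa_0$ and $\kappa$ lie in $[\eps,1]$ and that $|F(\kappa)|\leq1$. Then
\begin{equation}\label{eqn:key}
F(\kappa)\,m(\alpha,\beta)\leq\kappa-\kappa_0+4\eps^{0.9}.
\end{equation}
\end{prop}

This bounds $m$ from above when $\kappa>\kappa_0$, and from below when $\kappa<\kappa_0$. To prove it we give each resting site an extra reward $s$. Lemma \ref{lem:kernel} replaces the resulting transfer operator by a Gaussian one, whose eigenfunction is explicit. These operators are not self-adjoint and the eigenfunction may be extremely small in places. We therefore raise and lower it by a small constant before using it as a test function.

Let $\varphi=\sqrt{2\eps}\,g_{\sqrt2\eps}$, and let $P$, $K_s$ and $\widetilde K_s$ be the integral operators with the respective kernels
$$g_\eps(y-x-\alpha),\qquad k_s=\eps^{-1}e^{-\beta h(x,y)+s\chi(x,y)},\qquad\tilde k_s=g_\eps(y-x-\alpha)+e^s\varphi(x)\varphi(y).$$
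By the convolution rule,
\begin{equation}\label{eqn:rn}
r_n=\int\varphi\cdot P^n\varphi.
\end{equation}

\begin{lem}\label{lem:kernel}
Let $\eta=\eps^{0.9}$. For $|s|\leq1$ we have $k_s\leq e^\eta\tilde k_s+\eps^{10}$ and $\tilde k_s\leq e^\eta k_s+\eps^{10}$ on $\T^2$.
\end{lem}

\begin{proof}
At distance more than $\eps^{0.97}$ from $Z$, both kernels are at most $C\eps^{-1}\exp(-c\eps^{-0.06})$, which is less than $\eps^{10}$. Within that distance, Lemma \ref{lem:local} gives
$$\beta h=\frac{\pi v^2}{\eps^2}+O(\eps^{0.91})\quad\text{near the circle},\qquad\beta h=\frac{\pi(x^2+y^2)}{2\eps^2}+O(\eps^{0.91})\quad\text{near the origin}.$$
In the first region $\chi=0$ and $\tilde k_s=\eps^{-1}e^{-\pi v^2/\eps^2}+O(e^{-c/\eps^2})$. In the second $\chi=1$ and $\tilde k_s=e^s\eps^{-1}e^{-\pi(x^2+y^2)/2\eps^2}+O(e^{-c/\eps^2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:renewal}]
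Let $p(s)=Q(s\chi)-\log\eps$, which is the exponential growth rate of $\int K_s^n1$. We claim that
\begin{equation}\label{eqn:pressure}
|p(F(\kappa))-\kappa|\leq2\eta\qquad\text{whenever }\kappa\in[\eps,1]\text{ and }|F(\kappa)|\leq1.
\end{equation}
By (\ref{eqn:jensen}) we have $F(\kappa)m\leq p(F(\kappa))-p(0)$. So the proposition follows by applying (\ref{eqn:pressure}) to $\kappa$ and to $\kappa_0$.

Put $s=F(\kappa)$, $\lambda=e^\kappa$ and $f=\sum_{n\geq0}\lambda^{-n}P^n\varphi$. Then $Pf=\lambda(f-\varphi)$, and $\int\varphi f=r_0+R(\kappa)=\lambda e^{-s}$ by (\ref{eqn:rn}). Hence $\widetilde K_sf=\lambda f$. Since $f\geq\varphi$, $\int\varphi=\sqrt{2\eps}$ and $\lambda-1\geq\eps$, we also have
$$\sqrt{2\eps}\leq\int f=\frac{\sqrt{2\eps}}{1-\lambda^{-1}}\leq\eps^{-1},\qquad\widetilde K_s1=1+e^s\sqrt{2\eps}\,\varphi\leq1+f.$$
Let $\zeta=\eps^5$. By Lemma \ref{lem:kernel},
$$K_s(f+\zeta)\leq e^\eta\left((\lambda+\zeta)f+\zeta\right)+2\eps^9\leq e^\eta(\lambda+\zeta)(f+\zeta),$$
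where we used $(\lambda-1)\zeta\geq2\eps^9$. The function $f+\zeta$ is bounded above and bounded away from zero, so $p(s)\leq\eta+\log(\lambda+\zeta)$.

Now let $f_-=\max\{f-\zeta,0\}$, a bounded function with positive integral. By Lemma \ref{lem:kernel} again,
$$K_sf_-\geq e^{-\eta}\left(\widetilde K_s(f-\zeta)-\eps^9\right)\geq e^{-\eta}\left((\lambda-\zeta)f-\zeta-\eps^9\right)\geq e^{-\eta}(\lambda-\zeta)(f-\zeta),$$
where we used $(\lambda-\zeta-1)\zeta\geq\eps^9$. As $K_sf_-\geq0$, it follows that $K_sf_-\geq e^{-\eta}(\lambda-\zeta)f_-$. Thus $p(s)\geq-\eta+\log(\lambda-\zeta)$, which proves (\ref{eqn:pressure}).
\end{proof}

\subsection{The size of the return weights}
The largest term in the series defining $r_n$ is
$$w_n=\frac2{\sqrt{n+4}}\exp\left(-\frac{\pi\|n\alpha\|^2}{\eps^2(n+4)}\right).$$

\begin{lem}\label{lem:weights}
The return weights have the following properties.
\begin{enumerate}
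\item $1\leq r_0\leq1+O(e^{-c/\eps^2})$, and $w_n\leq r_n\leq2$ for all $n$.
\item $r_n\leq Cw_n$ for $n\leq\eps^{-2}$.
\item If $\kappa\geq\eps$, the terms with $n>\eps^{-2}$ contribute $O(\eps^{10})$ to $R(\kappa)$.
\item If $\alpha$ is a fixed irrational, then $\kappa_0\to0$ as $\eps\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $r_0=\sum_je^{-\pi j^2/4\eps^2}$. Since $P$ is a contraction of $L^2(\T)$, (\ref{eqn:rn}) gives $r_n\leq r_0$. This proves (1). For (2), note that $\eps^2(n+4)\leq5$ and that $(x+j)^2\geq x^2+j^2-|j|$ when $|x|\leq\frac12$. Part (3) follows from $r_n\leq2$. If $\alpha$ is irrational, then $r_n\to0$ as $\eps\to0$ for each $n\geq1$. By dominated convergence $F(\kappa)\to\kappa$ for each $\kappa>0$, which gives (4).
\end{proof}

We will bound $\kappa_0$ from below by exhibiting one good return. If $w_ne^{-\kappa n}>e^\kappa-1$ for some $n\geq1$, then $F(\kappa)<0$. Equivalently,
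\begin{equation}\label{eqn:onereturn}
\kappa_0\leq\kappa\quad\Longrightarrow\quad w_ne^{-\kappa n}\leq e^\kappa-1\ \text{ for all }n\geq1.
\end{equation}

\section{Late returns imply short pauses}\label{sec:late}

In this section $\alpha$ is a fixed irrational number.

\begin{prop}\label{prop:upper}
We have
$$\liminf_{\beta\to\infty}m(\alpha,\beta)=0\qquad\text{and}\qquad\limsup_{\beta\to\infty}m(\alpha,\beta)\leq\frac2{2+\ell(\alpha)}.$$
\end{prop}

A pause lasts for about $1/\kappa_0$ steps. Lemma \ref{lem:late} shows that if nearly all excursions are at least $\gamma$ times as long as this, then the resting fraction is at most $1/(1+\gamma)$. Lemma \ref{lem:special} verifies this hypothesis for every $\gamma$ along a special sequence of temperatures. Lemma \ref{lem:dioph} verifies it at all low temperatures when $\gamma<\ell(\alpha)/2$. There the point is that a significant early return would force a later return whose weight violates (\ref{eqn:onereturn}).

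\begin{defin}
Let $\gamma>0$ be fixed. A sequence of values $\eps\to0$ is \emph{$\gamma$-late} if along it $\kappa_0\geq\eps^{3/4}$ eventually, and
\begin{equation}\label{eqn:late}
\sum_{1\leq n\leq\gamma/\kappa_0}w_n=o(\kappa_0).
\end{equation}
\end{defin}

\begin{lem}\label{lem:late}
Along a $\gamma$-late sequence, $\limsup m\leq1/(1+\gamma)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:weights} we have $\kappa_0\to0$ and $R(\kappa_0)=e^{\kappa_0}-r_0=(1+o(1))\kappa_0$, and (\ref{eqn:late}) also holds with $r_n$ in place of $w_n$. Fix $\theta>0$ and let $\kappa=(1+\theta)\kappa_0$. Splitting the sum at $n=\gamma/\kappa_0$ gives
$$R(\kappa)\leq o(\kappa_0)+e^{-\theta\gamma}R(\kappa_0).$$
Therefore
$$\kappa\geq F(\kappa)\geq\kappa-(r_0-1)-R(\kappa)\geq\left(1+\theta-e^{-\theta\gamma}-o(1)\right)\kappa_0.$$
Since $\eps^{0.9}=o(\kappa_0)$, Proposition \ref{prop:renewal} gives $\limsup m\leq\theta/(1+\theta-e^{-\theta\gamma})$. Let $\theta\to0$.
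\end{proof}

\begin{lem}\label{lem:special}
The sequence $\eps=q_k^{-3/2}(\log q_k)^{-1/3}$ is $\gamma$-late for every $\gamma>0$.
\end{lem}

\begin{proof}
Write $q=q_k$. As $\|q\alpha\|<1/q$, we have
$$w_q\geq2(q+4)^{-1/2}\exp\left(-\pi(\log q)^{2/3}\right)=q^{-1/2-o(1)}.$$
For $\kappa=(\log q)/(3q)$ this gives $w_qe^{-\kappa q}\geq q^{-5/6-o(1)}>e^\kappa-1$. By (\ref{eqn:onereturn}), $\kappa_0>(\log q)/(3q)\geq\eps^{3/4}$ for large $k$.

If $1\leq n\leq\gamma/\kappa_0$, then $n\leq3\gamma q/\log q<q$, so $\|n\alpha\|>1/(2q)$ by (\ref{eqn:cf}). Hence $w_n\leq\exp(-c(\log q)^{5/3})$. There are fewer than $q$ such $n$, and (\ref{eqn:late}) follows.
\end{proof}

\begin{lem}\label{lem:dioph}
If $0<\gamma<\ell(\alpha)/2$, then every sequence $\eps\to0$ is $\gamma$-late.
\end{lem}

\begin{proof}
Fix $L$ with $2\gamma<L<\ell(\alpha)$. For all large $k$,
\begin{equation}\label{eqn:dioph}
q_{k+1}<\frac1{\|q_k\alpha\|}\leq\frac{q_k\log q_k}L.
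\end{equation}
Let $q$ be the first denominator which is at least $\eps^{-2/3}$. By (\ref{eqn:dioph}), $q\leq\eps^{-3/4}$ for small $\eps$. We have $w_q\geq2e^{-\pi}(q+4)^{-1/2}$, so (\ref{eqn:onereturn}) with $\kappa=1/q$ gives $\kappa_0>1/q\geq\eps^{3/4}$.

It remains to prove (\ref{eqn:late}). Let $N=\gamma/\kappa_0$, which tends to infinity. Choose $k$ with $q_k\leq N<q_{k+1}$, and set
$$\delta=\|q_k\alpha\|,\qquad E=\frac{\pi\delta^2}{\eps^2(N+4)}.$$
We claim that $E>\log N$ for all small $\eps$.

Suppose that $E\leq\log N$. Let $N'=(N\log N)/L$, and let $q'$ be the largest denominator which is at most $N'$. Then $\|q'\alpha\|<1/N'$ by (\ref{eqn:cf}). By (\ref{eqn:dioph}) we have $\delta\geq1/N'$ and $q_{k+1}\leq q'$, and so also $\delta>1/(2q')$. Thus $\delta^2\geq1/(2q'N')$, and
$$\frac{\pi\|q'\alpha\|^2}{\eps^2(q'+4)}\leq\frac{E(N+4)}{\delta^2N'^2q'}\leq\frac{2E(N+4)}{N'}\leq3L.$$
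Since $\kappa_0q'\leq(\gamma/L)\log N$, we obtain
$$w_{q'}e^{-\kappa_0q'}\geq2e^{-3L}(N'+4)^{-1/2}N^{-\gamma/L}=N^{-1/2-\gamma/L-o(1)}.$$
By (\ref{eqn:onereturn}) the left side is at most $e^{\kappa_0}-1\leq2\gamma/N$. As $\gamma/L<\frac12$, this is impossible for large $N$. The claim follows.

The function $t\mapsto t^{-1/2}e^{-a/t}$ increases on $(0,2a]$. For $1\leq n\leq N$ we have $\|n\alpha\|\geq\delta$, so $a=\pi\|n\alpha\|^2/\eps^2$ satisfies $2a\geq N+4$. Hence
$$w_n\leq\frac2{\sqrt{N+4}}\exp\left(-E\,\frac{\|n\alpha\|^2}{\delta^2}\right).$$
By (\ref{eqn:cf}), the points $n\alpha$ with $0\leq n\leq N$ are $\delta$-separated in $\T$. Therefore
$$\sum_{1\leq n\leq N}w_n\leq\frac4{\sqrt N}\sum_{j\geq1}e^{-Ej^2}=O(N^{-3/2})=o(\kappa_0).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
The first assertion follows from Lemmas \ref{lem:late} and \ref{lem:special} by letting $\gamma\to\infty$. The second is trivial if $\ell(\alpha)=0$. Otherwise it follows from Lemmas \ref{lem:late} and \ref{lem:dioph} by letting $\gamma$ increase to $\ell(\alpha)/2$.
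\end{proof}

\section{A single early return}\label{sec:early}

We now tune the temperature to one good rational approximation. For the sake of Main Theorem \ref{thm:sensitive}, we allow $\alpha$ to vary. Given $\gamma>0$, put
$$E_q=\log\frac{2q}{\gamma e^\gamma\sqrt{q+4}}=\frac12\log q+O(1).$$

\begin{prop}\label{prop:lower}
Fix $L>0$ and $\gamma>L/2$. Consider a sequence of parameters $\alpha\in J$ and reduced fractions $p/q$ with $q\to\infty$, such that $\delta=|q\alpha-p|$ satisfies
$$0<\delta\leq\frac L{q\log q}.$$
Choose the temperatures so that
\begin{equation}\label{eqn:tune}
\frac{\pi\delta^2}{\eps^2(q+4)}=E_q.
\end{equation}
Then $\beta\to\infty$ and $m(\alpha,\beta)\to1/(1+\gamma)$.
\end{prop}

Condition (\ref{eqn:tune}) says that $w_q=\gamma e^\gamma/q$. It also gives, for large $q$,
\begin{equation}\label{eqn:epssize}
\eps^2\leq\frac{C\delta^2}{q\log q}\qquad\text{and}\qquad\eps\leq q^{-3/2}.
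\end{equation}
The next lemma shows that all other returns are negligible.

\begin{lem}\label{lem:single}
Under the hypotheses of Proposition \ref{prop:lower}, for each fixed $z>L/2$ we have
$$qR(z/q)\to\gamma e^{\gamma-z}.$$
\end{lem}

\begin{proof}
Since $\delta\to0$ and $\eps\sqrt{q+4}\to0$, we have $r_q=(1+o(1))w_q$. So the term $n=q$ gives the stated limit. By Lemma \ref{lem:weights} and (\ref{eqn:epssize}), it is enough to show that
$$\sum_{n\geq1,\ n\neq q}w_ne^{-zn/q}=o(1/q).$$
Fix $b$ with $1/(2z)<b<1/L$, and let $N=bq\log q$. We divide the terms into three groups.

First let $n\leq N$ with $q\nmid n$. Then $\|n\alpha\|\geq(1-n\delta)/q\geq(1-bL)/q$. By (\ref{eqn:epssize}),
$$\frac{\pi\|n\alpha\|^2}{\eps^2(n+4)}\geq\frac c{(q\delta)^2}\geq c(\log q)^2.$$
These terms contribute at most $N\exp(-c(\log q)^2)=o(1/q)$.

Next let $n=jq\leq N$ with $j\geq2$. Then $\|n\alpha\|=j\delta$, and
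$$\frac{\pi\|n\alpha\|^2}{\eps^2(n+4)}=E_q\,\frac{j^2(q+4)}{jq+4}\geq jE_q.$$
These terms contribute at most $2q^{-1/2}\sum_{j\geq2}e^{-jE_q}=O(q^{-3/2})$.

Finally, we group the terms with $n>N$ into blocks $jq\leq n<(j+1)q$. For $0<d<q$ we have $\|d\alpha\|\geq1/q-\delta\geq1/(2q)$. So within a block the points $n\alpha$ are $1/(2q)$-separated. Also $jq\leq n+4\leq3jq$. Comparing the sum with an integral,
$$\sum_{jq\leq n<(j+1)q}w_n\leq\frac2{\sqrt{jq}}\sum_{jq\leq n<(j+1)q}\exp\left(-\frac{\pi\|n\alpha\|^2}{3jq\eps^2}\right)\leq\frac2{\sqrt{jq}}\left(2+2q\eps\sqrt{3jq}\right)\leq\frac C{\sqrt q}.$$
Hence these terms contribute at most
$$\frac C{\sqrt q}\sum_{j\geq b\log q-1}e^{-zj}=O(q^{-1/2-bz}),$$
which is $o(1/q)$ because $bz>\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
By (\ref{eqn:epssize}), $\beta\to\infty$ and $q\eps^{0.9}\to0$. By Lemmas \ref{lem:weights} and \ref{lem:single}, for each $z>L/2$,
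$$qF(z/q)\to z-\gamma e^{\gamma-z}.$$
The right side changes sign at $z=\gamma$, and $F$ is increasing, so $q\kappa_0\to\gamma$. Thus Proposition \ref{prop:renewal} applies with $\kappa=z/q$. Multiply (\ref{eqn:key}) by $q$. Any limit point $m_\infty$ of the resting fractions satisfies
$$\left(z-\gamma e^{\gamma-z}\right)m_\infty\leq z-\gamma\qquad\text{for all }z>L/2.$$
Both sides vanish at the interior point $z=\gamma$, so their derivatives agree there. That is, $(1+\gamma)m_\infty=1$.
\end{proof}

\section{Limit points and sensitive dependence}\label{sec:proofs}

\begin{proof}[Proof of Main Theorem \ref{thm:main}]
Since $m(\alpha,\beta)$ is continuous in $\beta$, its limit points as $\beta\to\infty$ form a closed interval. By Proposition \ref{prop:upper}, the left endpoint is $0$ and the right endpoint is at most $2/(2+\ell(\alpha))$. If $\ell(\alpha)=\infty$, the interval is therefore $\{0\}$.

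Suppose that $\ell(\alpha)<\infty$. Let $\gamma>\ell(\alpha)/2$ and fix $L\in(\ell(\alpha),2\gamma)$. There are infinitely many $n$ with $n\log n\,\|n\alpha\|\leq L$. By (\ref{eqn:cf}), this inequality persists when $n$ is replaced by the largest denominator $q_k\leq n$. So Proposition \ref{prop:lower} applies along a sequence of convergents of $\alpha$, and $1/(1+\gamma)$ is a limit point. Letting $\gamma$ decrease to $\ell(\alpha)/2$ shows that the interval is $[0,2/(2+\ell(\alpha))]$. In both cases the theorem follows from Lemma \ref{lem:ground}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{thm:sensitive}]
It suffices to find a residual set of such $\alpha$ in each compact interval $J\subset(0,1)$. Let $\eps_j=(\pi\beta_j)^{-1/2}$. For rational $\gamma>0$ and an integer $M\geq1$, let
$$\mathcal U_{\gamma,M}=\left\{\alpha\in J:\ \left|m(\alpha,\beta_j)-\frac1{1+\gamma}\right|<\frac1M\ \text{ for some }j\geq M\right\}.$$
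This set is open in $J$, by continuity of the resting fraction.

To see that it is dense, let $\alpha_0$ be an interior point of $J$, and take reduced fractions $p/q\to\alpha_0$ with $q\to\infty$. For each of them choose $j\geq M$ so large that
$$\delta:=\eps_j\sqrt{(q+4)E_q/\pi}\leq\frac\gamma{q\log q},$$
and put $\alpha=(p+\delta)/q$. Then $\alpha\to\alpha_0$, and (\ref{eqn:tune}) holds at inverse temperature $\beta_j$. By Proposition \ref{prop:lower} with $L=\gamma$, we have $\alpha\in\mathcal U_{\gamma,M}$ for all large $q$.

By Baire's theorem, the irrational numbers which lie in every $\mathcal U_{\gamma,M}$ form a dense $G_\delta$ subset of $J$. For each of them, every point of $[0,1]$ is a limit point of $m(\alpha,\beta_j)$. Lemma \ref{lem:ground} completes the proof.
\end{proof}

\begin{thebibliography}{BCLMS11}

\bibitem[BCLMS11]{BCLMS}
A. T. Baraviera, L. M. Cioletti, A. O. Lopes, J. Mohr and R. R. Souza, \emph{On the general one-dimensional XY model: positive and zero temperature, selection and non-selection}, Rev. Math. Phys. \textbf{23} (2011), 1063--1113.

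\bibitem[BBDT24]{BBDT}
S. Barbieri, R. Bissacot, G. Dalle Vedove and P. Thieullen, \emph{Zero-temperature chaos in bidimensional models with finite-range potentials}, Adv. Math. \textbf{457} (2024).

\bibitem[Br\'e03]{Bremont}
J. Br\'emont, \emph{Gibbs measures at temperature zero}, Nonlinearity \textbf{16} (2003), 419--426.

\bibitem[CGU11]{CGU}
J.-R. Chazottes, J.-M. Gambaudo and E. Ugalde, \emph{Zero-temperature limit of one-dimensional Gibbs states via renormalization: the case of locally constant potentials}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 1109--1161.

\bibitem[CH10]{CH}
J.-R. Chazottes and M. Hochman, \emph{On the zero-temperature limit of Gibbs states}, Comm. Math. Phys. \textbf{297} (2010), 265--281.

\bibitem[CS20]{CS}
J.-R. Chazottes and M. Shinoda, \emph{On the absence of zero-temperature limit of equilibrium states for finite-range interactions on the lattice $\mathbb Z^2$}, preprint, 2020.

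\bibitem[CR15]{CR}
D. Coronel and J. Rivera-Letelier, \emph{Sensitive dependence of Gibbs measures at low temperatures}, J. Stat. Phys. \textbf{160} (2015), 1658--1683.

\bibitem[vER07]{vER}
A. C. D. van Enter and W. M. Ruszel, \emph{Chaotic temperature dependence at zero temperature}, J. Stat. Phys. \textbf{127} (2007), 567--573.

\bibitem[Fis84]{Fisher}
M. E. Fisher, \emph{Walks, walls, wetting, and melting}, J. Stat. Phys. \textbf{34} (1984), 667--729.

\bibitem[Geo11]{Georgii}
H.-O. Georgii, \emph{Gibbs measures and phase transitions}, second ed., De Gruyter, Berlin, 2011.

\bibitem[Gia07]{Giacomin}
G. Giacomin, \emph{Random polymer models}, Imperial College Press, London, 2007.

\bibitem[Khi64]{Khinchin}
A. Ya. Khinchin, \emph{Continued fractions}, University of Chicago Press, Chicago, 1964.

\bibitem[Lep05]{Leplaideur}
R. Leplaideur, \emph{A dynamical proof for the convergence of Gibbs measures at temperature zero}, Nonlinearity \textbf{18} (2005), 2847--2880.

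\bibitem[Sul82]{Sullivan}
D. Sullivan, \emph{Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics}, Acta Math. \textbf{149} (1982), 215--237.

\end{thebibliography}

\end{document}
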